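\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Divergent geodesics via the conformal radius]{Divergent geodesics in the universal Teichm\"uller space via the conformal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Hakobyan determined the limit set, in the Thurston boundary of the universal Teichm\"uller space, of the geodesic ray obtained by compressing a quadrant with accumulating chimneys. We give a short proof of their theorem that uses no estimates of moduli of curve families. The limit set is read off from the rates at which the compression contracts the vertical edges of the domain. The only rate that is not classical is a logarithmic average of conformal radii, and the kernel theorem evaluates it. One of the two original hypotheses is not needed. The same argument realizes every compact connected subset of $\R^k$, in particular every cube, as a limit set.
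\end{abstract}

\section{Introduction}

This paper concerns the behavior at infinity of geodesic rays in the universal Teichm\"uller space $T(\D)$. Hakobyan and \v{S}ari\'c proved that a ray defined by an integrable quadratic differential has a single limit point in the Thurston boundary \cite{HS-limits}. They proved the same for a class of non-integrable differentials coming from domains with chimneys \cite{HS-visual}. Dong and Hakobyan \cite{DH} then found the first divergent rays, by letting the chimneys accumulate, and computed their limit sets. In finite dimensions, divergent Teichm\"uller rays go back to Lenzhen \cite{Len}, and circles and simplices are known to occur as limit sets \cite{BLMR,LMR}.

The examples of \cite{DH} are designed to resemble a quadrant at some small scales and a half-plane at others. There this picture guides a series of upper and lower bounds for moduli of curve families, which are combined with the modulus estimates of \cite{HS-visual}. We show that the picture can be used directly, through an exact formula for the logarithmic derivative of the Riemann map. No result of \cite{DH} or \cite{HS-visual} is used in our proofs.

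\subsection{Universal Teichm\"uller space and Thurston boundary}
A point of $T(\D)$ is a quasisymmetric homeomorphism of the unit circle $\T$, taken up to post-composition with M\"obius maps. Pulling back the Liouville measure turns it into a measure on the space of geodesics of the unit disk $\D$. The Thurston boundary that arises from this embedding is the space $PML_{bdd}(\D)$ of projective classes $\llbracket\lambda\rrbracket$ of bounded measured laminations \cite{Bon,BS}. As in \cite{DH}, limit sets are taken in the weak* topology.

\subsection{Main results}
Let $1=x_0>x_1>x_2>\cdots$ tend to $0$, let $Q_4=\{\Re w>0,\ \Im w<0\}$, and set
\begin{equation}\label{eq:W}
E=\bigcup_{n\ge0}(x_{2n+1},x_{2n}),\qquad W=Q_4\cup(E\times\R).
\end{equation}
The half-strips $C_n=(x_{2n+1},x_{2n})\times(0,\infty)$ are the \emph{chimneys} of $W$. The compressions $V_\eps(x+iy)=x+i\eps y$, $0<\eps\le1$, map $W$ onto itself. Conjugating them by a Riemann map gives a geodesic ray $\eps\mapsto\tau_{\eps,W}$ in $T(\D)$. Since $V_\eps$ commutes with dilations, the choice $x_0=1$ is only a normalization.

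Each vertical edge of $W$ corresponds to an arc of $\T$, and so to the hyperbolic geodesic that joins the ends of this arc. Let $g$ be the geodesic of the negative imaginary axis, and let $\gamma_n^\pm$ be those of the two walls of $C_n$. Put $\lambda_W=\sum_{n\geq 0}(\delta_{\gamma_n^+}+\delta_{\gamma_n^-})$, where $\delta_\gamma$ is the Dirac mass on $\gamma$.

\begin{theorem}\label{thm:intro}
Suppose that $x_n^{1/n}\to0$, which holds in particular if $x_{n+1}/x_n\to0$. Then the limit set of $\eps\mapsto\tau_{\eps,W}$ in $PML_{bdd}(\D)$ is
\[
\Lambda=\{\llbracket s\delta_g+\tfrac23\lambda_W\rrbracket : s\in[m,M]\},
\]
where
\[
m=1+\liminf_{n\to\infty}\sum_{i=0}^{2n}\frac{(-1)^i\log x_i}{\log x_{2n+1}},\qquad
M=1+\limsup_{n\to\infty}\sum_{i=0}^{2n}\frac{(-1)^i\log x_i}{\log x_{2n}}.
\]
The ray diverges if and only if $m<M$.
\end{theorem}

Under the additional hypothesis $\sup_n x_{n+1}/x_n<1$ this is the main theorem of Dong and Hakobyan \cite[Theorems 1.1 and 3.1]{DH}. In their Theorem 1.1 the sums are printed with upper limit $2n+1$. The upper limit $2n$ is the one that agrees with their Theorem 3.1 and Corollary 1.2.

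\subsubsection{Cross-ratios and the conformal radius}
The proof has two steps. First, $V_\eps$ fixes the horizontal edges of $W$ and shrinks each vertical edge towards its finite end. If the corresponding arc of $\T$ is contracted like $\eps^s$, the cross-ratio formula for the Liouville measure puts weight $s$ on its geodesic. This treats all boxes of geodesics at once. A wall ends in a corner of angle $3\pi/2$, which gives $s=2/3$.

Second, we reflect $W$ in the negative imaginary axis to get a domain $\Omega$. The local exponent of the Riemann map at $-it$ is exactly $4/\rad(\Omega/t,-i)$, where $\rad$ is the conformal radius. By the kernel theorem this is close to $2-\one_E(t)$ at most scales $t$. Averaging over scales gives the weight of $g$.

The ingredients of the second step are familiar. The resulting asymptotic formula is of the Ahlfors--Warschawski type; see \cite[Chapter V]{GM}. Hyperbolic length along an axis of symmetry is a standard tool for Hardy numbers, for example in \cite{Kar}. Kernel convergence and rescaling limits are used in related problems in \cite{CCR,Blow}.

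\subsubsection{Higher dimensional limit sets}
Dong and Hakobyan also obtain cubes $[0,1]^k$ as limit sets, using Kronecker's theorem. They ask whether a limit set can have nontrivial fundamental group \cite[Question 1.6]{DH}. With domains different from theirs, our method recovers the cubes and answers this question affirmatively for generalized Teichm\"uller rays.

\begin{theorem}\label{thm:continua}
For every nonempty compact connected set $X\subset\R^k$ there is a domain with chimneys whose ray has limit set homeomorphic to $X$.
\end{theorem}

Section \ref{sec:background} collects the classical facts that we need. Section \ref{sec:result} states a sharper form of Theorem \ref{thm:intro}, with examples. The two steps of the proof occupy Sections \ref{sec:proof} and \ref{sec:bounds}. Theorem \ref{thm:continua} is proved in Section \ref{sec:higher}.

\section{Background}\label{sec:background}

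\subsection{Geodesic currents and limit sets}
The space of oriented geodesics of $\D$ is $\T\times\T$ minus the diagonal. A \emph{box} is a product $I\times J$ of disjoint closed arcs $I=[a,b]$ and $J=[c,d]$, with $a,b,c,d$ in counterclockwise order. The pullback of the Liouville measure $\cL=|dx||dy|/|x-y|^2$ by a quasisymmetric map $\psi$ satisfies
\begin{equation}\label{eq:cross}
\psi^*\cL(I\times J)=\log\frac{|\psi(a)-\psi(c)|\,|\psi(b)-\psi(d)|}{|\psi(a)-\psi(d)|\,|\psi(b)-\psi(c)|}.
\end{equation}
For an unoriented geodesic $\gamma$, the measure $\delta_\gamma$ gives mass one to each orientation. A measured lamination is \emph{bounded} if its mass is uniformly bounded on the boxes of Liouville measure $\log 2$.

A class $\llbracket\lambda\rrbracket$, $\lambda\ne0$, is a \emph{limit point} of a ray $\eps\mapsto[\psi_\eps]$ if $c_i\psi_{\eps_i}^*\cL\to\lambda$ weak* for some $\eps_i\to0$ and $c_i>0$. Here weak* convergence is tested on continuous functions with compact support. The \emph{limit set} is the set of all limit points.

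\subsection{The conformal radius}
Let $D\subsetneq\C$ be a simply connected domain and $w\in D$. Then $\rad(D,w)=|f'(0)|$, where $f:\D\to D$ is conformal and $f(0)=w$. For a conformal map $F$ of $D$ we have
\begin{equation}\label{eq:rad}
\rad(F(D),F(w))=|F'(w)|\rad(D,w).
\end{equation}
By the Schwarz lemma, $\rad(D,w)$ increases with $D$. For the sector $S_\theta=\{\zeta\neq0:|\arg\zeta|<\theta\}$, $0<\theta\le\pi$, a power map gives
\begin{equation}\label{eq:sector}
\rad(S_\theta,x)=4\theta x/\pi\qquad(x>0).
\end{equation}

For simply connected domains $D_i,D\subsetneq\C$, write $D_i\to D$ if every compact subset of $D$ lies in $D_i$ for large $i$, and every point of $\partial D$ is a limit of points $w_i\notin D_i$. Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom} says that the normalized Riemann maps then converge locally uniformly. In particular,
\begin{equation}\label{eq:kernel}
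D_i\to D\ \text{ and }\ w\in D\quad\Longrightarrow\quad\rad(D_i,w)\to\rad(D,w).
\end{equation}

\subsection{Chimney domains and generalized Teichm\"uller rays}\label{sec:edges}
Let $h:W\to\D$ be conformal. It identifies the prime ends of $W$ with $\T$; see \cite[Chapter 2]{Pom}. The quarter circles $Q_4\cap\{|w|=r\}$, with $r\notin\overline E$ and $r\to0$, define one prime end, which we call $0$. Outside any one of them, $W$ is bounded by finitely many segments and rays. Hence every other prime end is a point of an open edge, a corner $x_n$, the top of a chimney, or the infinite end of $Q_4$. As in \cite{DH}, let $h$ send the prime end $0$, the infinite end of $Q_4$ and the corner $1$ to $-1$, $-i$ and $1$.

The horizontal edges are $(1,\infty)$ and the gaps $(x_{2n+2},x_{2n+1})$. The vertical edges are the \emph{axis} $e_0=-i(0,\infty)$ and the \emph{walls} $x_n+i(0,\infty)$. We identify each edge with its open arc in $\T$. A vertical edge $e$ with finite end $v$ is parametrized by $e(t)=h(v\pm it)$, $t>0$. The geodesic joining the ends of its arc is denoted by $\gamma_e$.

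The map $\psi_\eps=h\circ V_\eps\circ h^{-1}$ is quasiconformal, so it extends to $\T$. It represents the point $\tau_{\eps,W}$. The preceding description gives the following three properties.
\begin{itemize}
\item[(a)] The edges are pairwise disjoint open arcs, and their union $U$ is dense in $\T$.
\item[(b)] The points $p_e=\lim_{t\to0}e(t)$ lie outside $U$, and are distinct for distinct vertical edges $e$.
\item[(c)] $\psi_\eps$ fixes the horizontal edges pointwise, and $\psi_\eps(e(t))=e(\eps t)$ on each vertical edge $e$.
\end{itemize}

The Beltrami coefficient of $\psi_\eps$ is $\frac{1-\eps}{1+\eps}\,|\varphi|/\varphi$, where $\varphi=((h^{-1})')^2$, and its dilatation is $1/\eps$. It is known that this coefficient is extremal \cite{Str,HS-visual}, so that the path is a geodesic, called a \emph{generalized Teichm\"uller ray}. Here is a quick verification.

Take a chimney with base $(x,x+\ell)$, a wall $e$ of it, and its top $z\in\T$. The coordinate $\zeta=\exp(\pi i(w-x)/\ell)$ makes the chimney a half-disk, and by reflection $h$ is conformal at $\zeta=0$. Thus $|e(t)-z|\asymp\exp(-\pi t/\ell)$ as $t\to\infty$. By (c), $|\psi_\eps(y)-z|\asymp|y-z|^\eps$ as $y\to z$ along $e$. A $K$-quasiconformal self-map of $\D$ is H\"older continuous with exponent $1/K$ by Mori's theorem \cite[Chapter III]{Ahl}. So every quasiconformal extension of $\psi_\eps|_{\T}$ has $K\ge1/\eps$.

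\section{Main result and some examples}\label{sec:result}

Write $b_n=x_{2n}$, $a_n=x_{2n+1}$, $A_n=a_0\cdots a_n$ and $B_n=b_0\cdots b_n$. For a bounded measurable function $f$ on $(0,1)$, define its logarithmic mean by
\[
\langle f\rangle_\eps=\frac1{\log(1/\eps)}\int_\eps^1f(t)\,\frac{dt}t .
\]
Put
\[
\sigma(\eps)=\langle 2-\one_E\rangle_\eps\in[1,2],\qquad \lambda_s=s\delta_g+\tfrac23\lambda_W .
\]

\begin{theorem}\label{thm:main}
Let $W$ be as in \eqref{eq:W}, with $x_n^{1/n}\to0$.
\begin{itemize}
\item[(i)] If $\eps_i\to0$ and $\sigma(\eps_i)\to s$, then $\psi_{\eps_i}^*\cL/\log(1/\eps_i)\to\lambda_s$ weak*.
\item[(ii)] The limit set of $\eps\mapsto\tau_{\eps,W}$ is $\{\llbracket\lambda_s\rrbracket:s\in[m,M]\}\subset PML_{bdd}(\D)$, where
\[
m=1+\liminf_{n\to\infty}\frac{\log(A_{n-1}/B_n)}{\log(1/a_n)},\qquad
M=1+\limsup_{n\to\infty}\frac{\log(A_{n-1}/B_n)}{\log(1/b_n)}.
\]
\end{itemize}
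\end{theorem}

The hypothesis is equivalent to the condition $\max\{a_n^{1/n},b_n^{1/n}\}\to0$ of \cite{DH}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
We have $\sum_{i=0}^{2n}(-1)^i\log x_i=-\log(A_{n-1}/B_n)$, so the two pairs of formulas for $m$ and $M$ agree. The classes $\llbracket\lambda_s\rrbracket$ are distinct, because the weight of $\lambda_W$ does not depend on $s$.
\end{proof}

The first two examples below are from \cite{DH}. The third violates the hypothesis $\sup_n x_{n+1}/x_n<1$ made there.

\begin{example}
Let $x_n=1/(n+1)!$. Then $\log(A_{n-1}/B_n)\sim n\log n$, while $\log(1/a_n)\sim\log(1/b_n)\sim2n\log n$. The ray converges to $\llbracket\lambda_{3/2}\rrbracket$.
\end{example}

\begin{example}
Let $x_n=a^{p^{n-1}}$ for $n\ge1$, where $0<a<1<p$. Then $\log(A_{n-1}/B_n)=\frac{p^{2n}-1}{p+1}\log\frac1a$. Hence $m=1+\frac1{p+1}$ and $M=1+\frac p{p+1}$, and the ray diverges.
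\end{example}

\begin{example}
Let $b_n=\exp(-n^2)$ and $a_n=(1-2^{-n-1})b_n$. Then $\int_Edt/t<\infty$, so $\sigma(\eps)\to2$ and the ray converges to $\llbracket\lambda_2\rrbracket$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For distinct points $x,y\in\T$, define the \emph{contraction rate}
\[
R_\eps(x,y)=\frac{\log|\psi_\eps(x)-\psi_\eps(y)|}{\log\eps}.
\]
The only estimate we need is the following one, which is proved in Section \ref{sec:bounds}.

\begin{proposition}\label{prop:rates}
Let $x\ne y$ lie on the same vertical edge $e$. As $\eps\to0$,
\[
R_\eps(x,y)=\begin{cases}2/3+o(1)&\text{if $e$ is a wall},\\ \sigma(\eps)+o(1)&\text{if $e$ is the axis}.\end{cases}
\]
\end{proposition}

The next lemma converts rates into weights. It uses only properties (a)--(c).

\begin{lemma}\label{lem:weights}
Let $\eps_i\to0$. Suppose that for each vertical edge $e$ there is $s_e\in[0,2]$ such that $R_{\eps_i}(x,y)\to s_e$ for all distinct $x,y\in e$. Then $\lambda=\sum_es_e\delta_{\gamma_e}$ is a bounded measured lamination, and $\psi_{\eps_i}^*\cL/\log(1/\eps_i)\to\lambda$ weak*.
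\end{lemma}

\begin{proof}
The arcs $e$ are disjoint, so the geodesics $\gamma_e$ are disjoint. If $\gamma_e$ lies in a box $I\times J$, then $e$ contains one of the two components of $\T\setminus(I\cup J)$. Hence a box contains at most two of the $\gamma_e$, and $\lambda$ is a bounded measured lamination.

Let $x\neq y$ be points of $U$. By (c), $\psi_\eps(x)$ equals $x$ if $x$ is on a horizontal edge, and tends to $p_e$ if $x$ is on a vertical edge $e$. So by (b), unless $x$ and $y$ share a vertical edge, their images have different limits and $R_\eps(x,y)\to0$. In all cases,
\[
R_{\eps_i}(x,y)\longrightarrow\sum_es_e\one_e(x)\one_e(y).
\]
For a box $I\times J=[a,b]\times[c,d]$ with $a,b,c,d\in U$, formula \eqref{eq:cross} now gives
\begin{align*}
\frac{\psi_{\eps_i}^*\cL(I\times J)}{\log(1/\eps_i)}
&=R_{\eps_i}(a,d)+R_{\eps_i}(b,c)-R_{\eps_i}(a,c)-R_{\eps_i}(b,d)\\
&\longrightarrow\sum_es_e\bigl(\one_e(a)-\one_e(b)\bigr)\bigl(\one_e(d)-\one_e(c)\bigr).
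\end{align*}
If the arc $e$ runs counterclockwise from $p$ to $q$, then $\one_e(b)-\one_e(a)=\one_I(p)-\one_I(q)$, and likewise for $J$. Since $I\cap J=\emptyset$, the coefficient of $s_e$ is
\[
\one_I(p)\one_J(q)+\one_I(q)\one_J(p)=\delta_{\gamma_e}(I\times J).
\]
Thus the limit is $\lambda(I\times J)$.

Finally, let $f$ be continuous with compact support. Since $U$ is dense, this support is covered by finitely many boxes with corners in $U$. Subdividing them at points of $U$, we approximate $f$ uniformly by step functions supported on their union. The normalized masses of this union are bounded, and the boundaries of all these boxes are null for all the measures involved. So the integrals of $f$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:rates} and Lemma \ref{lem:weights}.

By (i), $\llbracket\lambda_s\rrbracket$ is a limit point for each cluster value $s$ of $\sigma$ at $0$. Conversely, let $c_i\psi_{\eps_i}^*\cL\to\lambda\ne0$, and pass to a subsequence with $\sigma(\eps_i)\to s$. By (i), testing against a function $f$ with $\int f\,d\lambda_s>0$ shows that $c_i\log(1/\eps_i)$ has a finite limit $c$. Then $\lambda=c\lambda_s$, and $c>0$ because $\lambda\neq0$.

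It remains to find the cluster values of $\sigma$. For $n\ge1$, direct integration gives
\[
\sigma(\eps)=1+\frac{\log(A_{n-1}/B_n)}{\log(1/\eps)}\ \text{ on }[a_n,b_n],\qquad
\sigma(\eps)=2-\frac{\log(B_n/A_n)}{\log(1/\eps)}\ \text{ on }[b_{n+1},a_n].
\]
The first expression increases with $\eps$ and the second decreases. Therefore
\[
\liminf_{\eps\to0}\sigma(\eps)=\liminf_{n\to\infty}\sigma(a_n)=m,\qquad
\limsup_{\eps\to0}\sigma(\eps)=\limsup_{n\to\infty}\sigma(b_n)=M.
\]
As $\sigma$ is continuous, its cluster values fill $[m,M]$.
\end{proof}

\section{Bounds for the Riemann map}\label{sec:bounds}

In this section we prove Proposition \ref{prop:rates}. Write $x=e(t_1)$ and $y=e(t_2)$ with $t_1<t_2$. By (c), we have to estimate $|e(\eps t_2)-e(\eps t_1)|$.

\subsection{The walls}\label{sec:walls}
The finite end $v$ of a wall is a corner of interior angle $3\pi/2$. A suitable branch of $\zeta=(w-v)^{2/3}$ maps the part of $W$ near $v$ onto a half-disk. By reflection, $h$ is a conformal function of $\zeta$ in a neighborhood of $\zeta=0$. Hence
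\[
|e(\eps t_2)-e(\eps t_1)|\asymp\eps^{2/3}\bigl(t_2^{2/3}-t_1^{2/3}\bigr),
\]
and $R_\eps(x,y)\to2/3$.

\subsection{The axis}\label{sec:axis}
Let $\Delta(t)=\min_n|\log(t/x_n)|$ be the logarithmic distance from $t$ to the corners. The hypothesis $x_n^{1/n}\to0$ enters only through the next lemma.

\begin{lemma}\label{lem:mean}
Let $f$ be bounded and measurable on $(0,1)$, and suppose that $f(t)\to0$ as $\Delta(t)\to\infty$. Then $\langle f\rangle_\eps\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $x_n^{1/n}\to0$, the number $N(\eps)$ of points $x_n\ge\eps$ is $o(\log(1/\eps))$. Given $\eta>0$, choose $L$ so that $|f|<\eta$ wherever $\Delta>L$. The set $\{t\in[\eps,1]:\Delta(t)\le L\}$ has $dt/t$-measure at most $2L\,N(\eps\exp(-L))=o(\log(1/\eps))$. So $\limsup_{\eps\to0}|\langle f\rangle_\eps|\le\eta$.
\end{proof}

Compose $h$ with a M\"obius map to obtain a conformal map $F$ of $W$ onto the upper half-plane, such that $\rho(t)=F(-it)$ increases from $0$ to $\infty$ for $t>0$ and $\rho(1)=1$. By reflection in the axis, $F$ extends to a conformal map of
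\[
\Omega=\{\Im w<0\}\cup\{w:|\Re w|\in E\}
\]
onto $S_\pi=\C\setminus(-\infty,0]$. By \eqref{eq:rad} and \eqref{eq:sector},
\[
4\rho(t)=\rho'(t)\rad(\Omega,-it)=t\rho'(t)\rad(\Omega/t,-i).
\]
This is the identity on which the proof rests:
\begin{equation}\label{eq:kappa}
\kappa(t):=\frac{t\rho'(t)}{\rho(t)}=\frac4{\rad(\Omega/t,-i)}.
\end{equation}

Every $\Omega/t$ contains the half-plane $H=\{\Im w<0\}$ and is contained in the slit plane $P=\C\setminus i[0,\infty)$. These two domains have conformal radii $2$ and $4$ at $-i$. Hence
\begin{equation}\label{eq:kbounds}
1\le\kappa(t)\le2\qquad(t>0).
\end{equation}

Now let $t$ run through a sequence in $(0,1)$ with $\Delta(t)\to\infty$. If all its terms lie in $E$, then $E/t$ eventually contains any given compact subset of $(0,\infty)$. So $\Omega/t\to P$, and $\kappa(t)\to1$ by \eqref{eq:kernel}. If no term lies in $E$, then $E/t$ eventually misses any given compact subset of $(0,\infty)$. So $\Omega/t\to H$, and $\kappa(t)\to2$. Thus Lemma \ref{lem:mean} applies to $f=\kappa-(2-\one_E)$, and
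\begin{equation}\label{eq:rho}
\frac{\log\rho(\eps)}{\log\eps}=\langle\kappa\rangle_\eps=\sigma(\eps)+o(1).
\end{equation}

Integrating \eqref{eq:kbounds} gives $\rho(\eps t_2)\asymp\rho(\eps)$ and $\rho(\eps t_1)/\rho(\eps t_2)\le t_1/t_2<1$. The M\"obius map $h\circ F^{-1}$ is bi-Lipschitz near $0$. Therefore
\begin{equation}\label{eq:diff}
|e_0(\eps t_2)-e_0(\eps t_1)|\asymp\rho(\eps t_2)-\rho(\eps t_1)\asymp\rho(\eps),
\end{equation}
with constants independent of $\eps$. By \eqref{eq:rho}, $R_\eps(x,y)=\sigma(\eps)+o(1)$. This proves Proposition \ref{prop:rates}, and with it Theorems \ref{thm:main} and \ref{thm:intro}. \qed

\section{Limit sets of higher dimensions}\label{sec:higher}

We prove Theorem \ref{thm:continua} by building a domain with $k$ edges whose rates can be prescribed independently. After an affine change we may assume that $X\subset(0,1)^k$.

\subsection{Prescribing the logarithmic means}
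The device in the next lemma is familiar from the study of digit frequencies; compare \cite{Vol}.

\begin{lemma}\label{lem:sets}
There are sets $E_1,\dots,E_k$ of the form \eqref{eq:W}, each satisfying $x_n^{1/n}\to0$, such that $\mu(\eps)=(\langle\one_{E_1}\rangle_\eps,\dots,\langle\one_{E_k}\rangle_\eps)$ has cluster set $X$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $X$ is compact and connected, for each $\nu\ge1$ there is a finite chain in $X$ with steps shorter than $1/\nu$ that starts and ends at a fixed base point and passes within $1/\nu$ of every point of $X$. Concatenating these chains gives a sequence $u_1,u_2,\ldots\in X$ with cluster set $X$ and $|u_{l+1}-u_l|\to0$. Put $v(0)=u_1$ and $v(n)=u_l$ for $l!\le n<(l+1)!$. Let
\[
E_j=\bigcup_{n\ge0}\Bigl(\exp\bigl(-n^2-(2n+1)v_j(n)\bigr),\ \exp(-n^2)\Bigr).
\]
If $N^2\le\log(1/\eps)<(N+1)^2$, then
\[
\mu(\eps)=N^{-2}\sum_{n<N}(2n+1)v(n)+O(1/N).
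\]
Let $l!\le N<(l+1)!$. The terms with $n<(l-1)!$ have total weight at most $l^{-2}$, and in all other terms $v(n)$ is $u_{l-1}$ or $u_l$. So $\mu(\eps)=u_l+o(1)$. As $\eps\to0$, the index $l$ runs through all large integers, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:continua}}
Place the chimneys given by $E_j$ to the right of the point $3j$, and one wide chimney to its left:
\[
\mathcal W=\{\Im w<0\}\cup\bigcup_{j=1}^k\Bigl(\bigl((3j-1,3j)\cup(3j+E_j)\bigr)\times\R\Bigr).
\]
This domain is simply connected and invariant under $V_\eps$. The discussion in Section \ref{sec:edges} applies to it. There are now $k$ exceptional prime ends, defined by the crosscuts $\{3j+r\exp(i\theta):\pi/2<\theta<2\pi\}$ with $r\notin\overline{E_j}$ and $r\to0$. So we again have a geodesic ray, and (a)--(c) hold.

Let $e_j$ be the right wall $3j+i(0,\infty)$ of the $j$th wide chimney. Every other vertical edge ends in a corner of angle $3\pi/2$, so it has rate $2/3$ by Section \ref{sec:walls}.

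To find the rate of $e_j$, substitute $w=3j+i\zeta^2$ with $\Im\zeta>0$. Then $\mathcal W$ becomes a subdomain of the upper half-plane, and $e_j(t)$ corresponds to $\zeta=\sqrt t$. Reflect this subdomain in $(0,\infty)$ to get a domain $\Omega$ with
\[
S_{3\pi/4}\cap\{|\zeta|<1\}\subset\Omega\subset S_\pi .
\]
As before, the Riemann map extends to a conformal map $F:\Omega\to S_\pi$ such that $\rho(t)=F(\sqrt t)$ increases from $0$ to $\infty$ and $\rho(1)=1$. The computation leading to \eqref{eq:kappa} now gives
\[
\kappa(t):=\frac{t\rho'(t)}{\rho(t)}=\frac2{\rad(\Omega/\sqrt t,1)}.
\]
The function $\kappa$ is continuous. For $t<1/4$ the domain $\Omega/\sqrt t$ lies between the disk $\{|\zeta-1|<1\}$ and $S_\pi$, so $1/2\le\kappa(t)\le2$.

Define $\Delta$ using the endpoints of $E_j$, and let $\Delta(t)\to\infty$ with $t\in(0,1)$. For $t\in E_j$, the rescaled chimney over the interval containing $t$ exhausts the open first quadrant of the $(w-3j)/t$ plane. Hence $\Omega/\sqrt t\to S_\pi$. For $t\notin E_j$, the rescaled gap containing $t$ exhausts the positive real axis of that plane, which corresponds to $\arg\zeta=3\pi/4$. Hence $\Omega/\sqrt t\to S_{3\pi/4}$. By \eqref{eq:sector} and \eqref{eq:kernel}, $\kappa(t)$ tends to $1/2$ in the first case and to $2/3$ in the second.

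Apply Lemma \ref{lem:mean} to $\kappa-(\frac23-\frac16\one_{E_j})$. The estimate \eqref{eq:diff} holds again, since it needs only that $\kappa$ lies between two positive constants near $0$. We obtain
\[
R_\eps(x,y)=\tfrac23-\tfrac16\langle\one_{E_j}\rangle_\eps+o(1)\qquad(x,y\in e_j,\ x\ne y).
\]
By Lemmas \ref{lem:weights} and \ref{lem:sets}, and the subsequence argument in the proof of Theorem \ref{thm:main}, the limit set consists of the classes
\[
\Bigl\llbracket\ \sum_{j=1}^k\bigl(\tfrac23-\tfrac16\xi_j\bigr)\delta_{\gamma_{e_j}}+\tfrac23\sum_{e\ne e_1,\dots,e_k}\delta_{\gamma_e}\Bigr\rrbracket,\qquad \xi=(\xi_1,\dots,\xi_k)\in X .
\]
This class depends continuously on $\xi$. Conversely, the leaves are isolated, so the ratio of the weight of $\gamma_{e_j}$ to that of a fixed leaf in the second sum is a ratio of integrals of two test functions. Thus $\xi$ depends continuously on the class, and the limit set is homeomorphic to $X$. \qed

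\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem{BS} F. Bonahon and D. \v{S}ari\'c, \emph{A Thurston boundary for infinite-dimensional Teichm\"uller spaces}, arXiv:1805.05997.

\bibitem{BLMR} J. Brock, C. Leininger, B. Modami and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II}, arXiv:1601.03368.

\bibitem{CCR} M. D. Contreras, F. J. Cruz-Zamorano and L. Rodr\'iguez-Piazza, \emph{The Bergman and the growth numbers of domains and hyperbolic geometry}, arXiv:2607.17845.

\bibitem{DH} X. Dong and H. Hakobyan, \emph{Divergent geodesics in the Universal Teichm\"uller space}, arXiv:2307.02775.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge Univ. Press, 2005.

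\bibitem{HS-limits} H. Hakobyan and D. \v{S}ari\'c, \emph{Limits of Teichm\"uller geodesics in the Universal Teichm\"uller space}, arXiv:1505.06695.

\bibitem{HS-visual} H. Hakobyan and D. \v{S}ari\'c, \emph{Visual sphere and Thurston's boundary of the Universal Teichm\"uller space}, arXiv:1505.07745.

\bibitem{Blow} \emph{Hardy number and blow-down limits}, preprint, arXiv:2612.07107.

\bibitem{Kar} C. Karafyllia, \emph{On the Hardy number of comb domains}, arXiv:2101.10477.

\bibitem{Len} A. Lenzhen, \emph{Teichm\"uller geodesics that do not have a limit in PMF}, arXiv:math/0511001.

\bibitem{LMR} A. Lenzhen, B. Modami and K. Rafi, \emph{Teichm\"uller geodesics with $d$-dimensional limit sets}, arXiv:1608.07945.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Str} K. Strebel, \emph{Zur Frage der Eindeutigkeit extremaler quasikonformer Abbildungen des Einheitskreises}, Comment. Math. Helv. 36 (1962), 306--323.

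\bibitem{Vol} B. Volkmann, \emph{On non-normal numbers}, Compositio Math. 16 (1964), 186--190.

\end{thebibliography}
\end{document}
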